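# Polynomial Free Field Realizations and Conformal Modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the vertex superalgebra of a torsion-free Lie conformal superalgebra $R$, at an arbitrary level, embeds in a tensor product of finitely many $\beta\gamma$ and $bc$ systems if and only if $R$ is finite. One pair of free fields per generator suffices, and the generators are represented by finite normally ordered polynomials. For perfect $R$ we show that the only obstruction to reaching a level by quadratic expressions, that is, by conformal modules, is a quantization condition on a semisimple Lie algebra attached to $R$.

## 0. Introduction

Free field realizations are a standard source of representations of algebras of chiral fields. They were a motive for the classification of conformal modules by Cheng and Kac [6]: a finite module over a conformal superalgebra gives a realization by quadratic expressions, at one particular level. This raises two questions. Which algebras have a free field realization, and at which levels? Which of these levels can be reached with conformal modules?

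Theorem 3.1 answers the first question for all Lie conformal superalgebras, that is, for all systems of fields with linear operator product expansions. *A realization exists exactly when the algebra is finite, and then it exists at every level.* An algebra of rank $(p|q)$ is realized in $p$ copies of the $\beta\gamma$ system and $q$ copies of the $bc$ system. Throughout, a realization is given by finite normally ordered polynomials. No exponentials, localizations or completions are allowed, so the formulas act on every Fock module.

Theorem 4.1 treats the second question for perfect algebras, which include all algebras with a Virasoro element and positive conformal weights. Every level determines an invariant form on a certain semisimple Lie algebra. *Whether the level can be reached by fields of degree at most two depends only on this form.* For purely even algebras the condition is that the form lie in an explicit lattice.

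Realizations have been constructed family by family: for the Virasoro algebra [9], affine algebras [17, 8] and superalgebras [16], the classical superconformal algebras [13], and various non-semisimple examples such as [3]. The realizations closest to ours in shape are the regular representations of [1, 10], which use functions on a group or exponential fields. Formal integration of conformal algebras is studied in [5], and finite faithful modules over algebras with split radical are constructed in [14].

Our starting point is the method of Feigin and Frenkel [8]: make the algebra act by vector fields, then show that the cocycle obstructing quantization is trivial. An action by formal power series is easy to obtain. The new point is the key Lemma 3.1, which gives a *polynomial* action with no higher cohomology at all. For the even part it rests on [6] and [7]. For the odd part we use a formula of Koszul [15], whose series terminate because an odd variable cannot be repeated. No classification of superalgebras is needed. Theorem 4.1 is modelled on Hochschild's theorem on killing Lie algebra cohomology classes in finite-dimensional modules [11].

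Sections 1 and 2 collect facts on modules, cohomology and free fields. Section 3 proves the key lemma and Theorem 3.1, and Section 4 proves Theorem 4.1.

Our realizations use twice as many fields as Wakimoto's do for affine algebras. Algebras with nonlinear operator product expansions are covered only when they embed in one with linear expansions.

## 1. Preliminaries on conformal superalgebras and their cohomology

We work over $\mathbb C$ and use the notation $a_\lambda=\sum_n \frac{\lambda^n}{n!}a_{(n)}$ of [12]. Unless stated otherwise, $R=R_{\bar0}\oplus R_{\bar1}$ is a Lie conformal superalgebra that is free of finite rank over $\mathbb C[\partial]$.

If $\{a^i\}$ is a basis of $R$, the $a^i_{(n)}$ with $n\ge0$ form a basis of the annihilation superalgebra $\mathfrak L=\mathfrak L(R)$. Put $\mathfrak L^e=\mathbb C\partial\ltimes\mathfrak L$. An $R$-module is the same as an $\mathfrak L^e$-module in which each vector is killed by almost all $a^i_{(n)}$ [6, Proposition 2.1]. Hence the tensor product over $\mathbb C$ of two modules is a module. A module is *trivial* if $\mathfrak L$ acts by zero. Irreducible modules are understood to be non-trivial.

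We use four known results.

**(A)** A $\mathbb C[\partial]$-torsion module is trivial, and the torsion of any module is a submodule [6, 7].

**(B)** If $R$ is even and has no non-zero abelian ideal, then $R=R^0\oplus\dots\oplus R^r$, where $R^0=\operatorname{Cur}\mathfrak g_0$ and $R^j=\operatorname{Vir}\ltimes\operatorname{Cur}\mathfrak g_j$ for $j\ge1$. Each $\mathfrak g_j$ is semisimple or zero [7].

**(C)** On a finite irreducible module over an algebra as in (B), only one $R^j$ acts non-trivially. The module is $\mathbb C[\partial]\otimes U$, where $U$ is a finite-dimensional irreducible $\mathfrak g_j$-module and
$$a_\lambda u=au\quad(a\in\mathfrak g_j),\qquad L_\lambda u=(\partial+\alpha+\Delta\lambda)u .\tag{1.1}$$
Here $L$ is the Virasoro generator, absent if $j=0$ [6, Theorem 3.2 and Proposition 3.1].

**(D)** Let $M\neq0$ be a finite module without non-zero $\mathfrak L$-invariants. Let $N$ be minimal such that $M_N=\{v\mid a^i_{(n)}v=0\text{ for all }i\text{ and }n\ge N\}$ is non-zero. Then $\dim M_N<\infty$ and $\mathbb C[\partial]M_N=\mathbb C[\partial]\otimes M_N$ [6, Lemma 3.1].

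The *saturation* of a submodule $M'\subset M$ is the preimage of the torsion of $M/M'$. It is a submodule by (A). By sesquilinearity, the saturation of an abelian ideal of $R$ is abelian.

**Lemma 1.1.** *A finite free module has a finite filtration with free quotients, each of which is trivial or contains an irreducible submodule of finite codimension. Hence every finite module has a finite filtration with trivial or irreducible quotients.*

*Proof.* Take as the first step the saturation of a non-zero submodule of minimal rank. By induction on the rank, we may then assume that every non-zero submodule has finite codimension. By (A), each of them contains the submodule generated by $\mathfrak LM$. That submodule is therefore zero or irreducible. ∎

**Lemma 1.2.** *Let $R$ be even, let $I$ be a saturated abelian ideal, and put $\mathfrak J=\mathfrak L(I)$. Let $M$ be a finite irreducible $R$-module with $\mathfrak JM\ne0$. Then there is a non-zero linear function $\chi$ on $\mathfrak J$ such that $y-\chi(y)$ is locally nilpotent on $M$ for every $y\in\mathfrak J$. The $\chi$-eigenspace $U$ is non-zero and finite-dimensional, and $\mathbb C[\partial]U=\mathbb C[\partial]\otimes U$.*

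*Proof.* The $\mathfrak J$-invariants form a submodule, so they vanish. Apply (D) to the $I$-module $M$. The abelian algebra $\mathfrak J$ has a common eigenvector in $M_N$, with some eigenvalue $\chi\ne0$, and then $U\subset M_N$. Since $(\operatorname{ad}y)^2=0$ on $\mathfrak L^e$, the vectors killed by a power of $y-\chi(y)$ form a non-zero submodule. ∎

Let $\mathfrak L^*$ be the span of the coordinate functions dual to the $a^i_{(n)}$. As a module it is the conformal dual $R^*$, which is finite. All cohomology of $\mathfrak L$ and of its subalgebras is continuous. For $\mathfrak L$ it is computed by the complex $\Lambda^\bullet\mathfrak L^*\otimes M$, with exterior powers taken in the super sense. The Künneth formula, Cartan's homotopy formula and the Hochschild–Serre spectral sequences apply, and cohomology commutes with increasing unions of modules.

This complex is the basic complex of $R$ [2, Theorem 6.1]. Its quotient by the image of $\partial$ computes $H^\bullet(R,M)$, and $H^2(R,M)$ classifies abelian extensions of $R$ by $M$ [2, Theorem 3.1]. These statements hold for superalgebras with the usual signs, extensions corresponding to even classes. Since $\partial$ is injective on cochains of positive degree, there is a natural exact sequence
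$$H^2(\mathfrak L,M)\to H^2(R,M)\to H^3(\mathfrak L,M).\tag{1.2}$$

## 2. Preliminaries on free fields

A *level* is an even 2-cocycle $c$ of $R$ with values in $\mathbb C$, on which $\partial$ acts by zero. Let $V^c(R)$ be the universal enveloping vertex superalgebra at level $c$. Its homomorphisms to a vertex superalgebra are the even $\mathbb C[\partial]$-linear maps $\pi$ on $R$ satisfying
$$[\pi(a)_\lambda\pi(b)]=\pi([a_\lambda b])+c_\lambda(a,b).\tag{2.1}$$
For the Poincaré–Birkhoff–Witt filtration, $\operatorname{gr}V^c(R)=S(R)$ [12].

Let $F=F^{p|q}$ be the vertex superalgebra freely generated by $p$ even and $q$ odd pairs $\beta_i,\gamma^i$, with
$$[{\beta_i}_\lambda\gamma^j]=\delta_{ij},\qquad [{\beta_i}_\lambda\beta_j]=[{\gamma^i}_\lambda\gamma^j]=0.$$
A *free field realization* is an injective homomorphism $V^c(R)\to F^{p|q}$.

The $\gamma^i$ generate a superalgebra $A\subset F$ of differential polynomials. Let $B$ be the span of the $\partial^n\beta_i$, and let $F_k$ be the span of the normally ordered monomials with at most $k$ factors from $B$. By Wick's theorem, $\operatorname{gr}F=A\otimes S(B)$ is a Poisson vertex superalgebra, and we have an abelian extension of Lie conformal superalgebras
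$$0\to A\to F_1\to T(A)\to0,\qquad T(A)=A\otimes B .\tag{2.2}$$

The element $\partial^k(f\beta_i)$ acts on $A$ as the conformal derivation $\gamma^j\mapsto(-\lambda)^k\delta_{ij}f$. So $T(A)$ consists of all conformal derivations of $A$. An *action* of $R$ on $A$ is a module structure in which all $a_{(n)}$ are derivations. Equivalently, it is a homomorphism $\rho:R\to T(A)$.

Let $\varepsilon:A\to\mathbb C$ take the constant term. An action is *non-degenerate* if no non-zero $a\in R$ satisfies $\varepsilon(a_\lambda\gamma^i)=0$ for all $i$. Equivalently, $(\varepsilon\otimes1)\rho:R\to B$ is injective.

**Proposition 2.1.** *Suppose that $R$ has a non-degenerate action on $A$ with $H^2(\mathfrak L,A)=H^3(\mathfrak L,A)=0$. Then for every level $c$ there is a free field realization $\pi:V^c(R)\to F$ with $\pi(R)\subset F_1$.*

*Proof.* Lift $\rho$ to a $\mathbb C[\partial]$-linear map $\sigma:R\to F_1$. The expression
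$$[\sigma(a)_\lambda\sigma(b)]-\sigma([a_\lambda b])-c_\lambda(a,b)$$
is a 2-cocycle of $R$ with values in $A$. By (1.2) it equals $d\psi$ for some $\psi:R\to A$. Since $A$ is abelian, $\pi=\sigma-\psi$ satisfies (2.1).

The map $\operatorname{gr}\pi:S(R)\to A\otimes S(B)$, followed by $\varepsilon\otimes1$, is the map $S(R)\to S(B)$ induced by an injection $R\to B$. Hence $\pi$ is injective. ∎

*Example 2.1.* The algebra $\operatorname{Vir}$ acts on differential polynomials in one variable $\varphi$ by $L_\lambda\varphi=\partial\varphi+\lambda$. The resulting field of central charge $c$ is
$$:\!\partial\varphi\,\beta\!:-\,\partial\beta+\tfrac{c-2}{24}\,\partial^2\varphi .$$

**Proposition 2.2.** *Let $R$ be any torsion-free Lie conformal superalgebra. If $V^c(R)$ embeds in $F^{p|q}$, then $R$ is free of finite rank $(p'|q')$, and $p'+q'/2\le2p+q$.*

*Proof.* Grade $F$ by giving each $\beta_i$ and $\gamma^i$ weight $1/2$. Take $p'$ even and $q'$ odd elements of $R$ that are independent over $\mathbb C[\partial]$. Their images have components of weight at most some $w>0$. The ordered monomials in their derivatives are linearly independent. So for $0<x<1$,
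$$\prod_{n\ge0}\frac{(1+x^{w+n})^{q'}}{(1-x^{w+n})^{p'}}\le\prod_{n\ge0}\frac{(1+x^{n+1/2})^{2q}}{(1-x^{n+1/2})^{2p}} .$$
Take logarithms, multiply by $1-x$ and let $x\to1$. The two sides tend to $\frac{\pi^2}{6}(p'+q'/2)$ and $\frac{\pi^2}6(2p+q)$, which bounds the rank.

Finally, $R$ embeds in $F/\mathbb C1$. This $\mathbb C[\partial]$-module is positively graded and torsion-free, hence free. So $R$ is free. ∎

## 3. The key lemma and existence of free field realizations

**Lemma 3.1.** *If $R$ has rank $(p|q)$, then it has a non-degenerate action on the superalgebra $A$ of differential polynomials in $p$ even and $q$ odd variables such that $H^0(\mathfrak L,A)=\mathbb C$ and $H^k(\mathfrak L,A)=0$ for all $k>0$.*

For even $R$ we prove more, in order to carry out an induction. Call an action *good* if it has the properties in Lemma 3.1 and also
$$H^k(\mathfrak L,A\otimes M)=0\quad\text{for all }k\ge2\text{ and all finite modules }M.\tag{3.1}$$
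Given the other properties, (3.1) is automatic for trivial $M$. By Lemma 1.1 it then suffices to check it for irreducible $M$.

Lemmas 3.3 and 3.4 give a good action of every even $R$, by induction on the rank. Lemma 3.5 then completes the proof of Lemma 3.1.

**Lemma 3.2.** *A semisimple Lie algebra $\mathfrak g$ of dimension $n$ acts on $\mathbb C[\gamma]=\mathbb C[\gamma^1,\dots,\gamma^n]$ by vector fields $v_a$ with the following properties. A basis of $\mathfrak g$ gives a basis of the $\mathbb C[\gamma]$-module of vector fields, and $H^k(\mathfrak g,\mathbb C[\gamma]\otimes U)=0$ for all $k>0$ and all finite-dimensional modules $U$.*

*Proof.* Let $\mathfrak g=\mathfrak u_+\oplus\mathfrak h\oplus\mathfrak u_-$ be a triangular decomposition, and let $G$ be the simply connected group. The map
$$(x,y,h)\mapsto e^xe^ye^h,\qquad (x,y,h)\in\mathfrak u_+\times\mathfrak u_-\times\mathfrak h,$$
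is a covering of the big cell. The vector fields $v_af(g)=\frac d{dt}f(e^{-ta}g)|_{t=0}$ are regular on this cell and invariant under right translation by the torus. Their pull-backs therefore have coefficients that are polynomial in $x,y$ and independent of $h$. They form a frame at every point, so their determinant is a non-zero constant.

Write $f\in\mathbb C[\gamma]\otimes U$ as $f=e^xe^y\tilde f$, which is an invertible polynomial substitution. If $\tilde f$ takes values in the weight space of weight $\mu$, then $a$ acts on it by $v_a-v_a(\mu(h))$. So the cochain complex is a direct sum of polynomial de Rham complexes with differentials $d-d\mu(h)\wedge$.

Each of these is a tensor product of two-term complexes $\frac d{dt}-m:\mathbb C[t]\to\mathbb C[t]$ with $m\in\mathbb C$. Every such map is surjective. ∎

**Lemma 3.3.** *An even $R$ without non-zero abelian ideals has a good action.*

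*Proof.* By (B), (C) and the Künneth formula, it suffices to treat $\operatorname{Vir}\ltimes\operatorname{Cur}\mathfrak g$ and $\operatorname{Cur}\mathfrak g$. In the second case, omit $L$ and $\varphi$ below.

Let $A$ be the algebra of differential polynomials in $\gamma^1,\dots,\gamma^n,\varphi$, and put
$$a_\lambda\gamma^i=v_a(\gamma^i),\quad a_\lambda\varphi=0,\quad L_\lambda\gamma^i=\partial\gamma^i,\quad L_\lambda\varphi=\partial\varphi+\lambda\qquad(a\in\mathfrak g).$$
A check on the generators shows that this is an action. It is non-degenerate by Lemma 3.2.

Give $a_{(m)}$ and $L_{(m+1)}$ degree $m$. Let $\mathfrak r=\mathfrak g\oplus\mathbb CL_{(1)}$ be the part of $\mathfrak L$ of degree zero, let $\mathfrak n$ be the part of positive degree, and put $\mathfrak p=\mathfrak r\ltimes\mathfrak n$. We first claim that
$$H^\bullet(\mathfrak n,A)=O:=\mathbb C[\gamma]\otimes\mathbb C[\varphi],\quad\text{concentrated in cohomological degree }0.$$

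Give degree $m$ to $\partial^m\gamma^i$, to $\partial^m\varphi$, and to the cochains dual to elements of degree $m$. The differential is $O$-linear and preserves this degree. In each degree, filter the complex by the number of factors of positive degree. This filtration is finite.

The leading term of the differential kills the generators in $\mathfrak n^*$. It sends the variables of degree $m>0$ to the generators of $\mathfrak n^*$ of degree $m$, through the block diagonal matrix
$$a_{(m)}\partial^m\gamma^i=m!\,v_a(\gamma^i),\qquad L_{(m+1)}\partial^m\varphi=(m+1)! .$$
This matrix is invertible over $O$. The associated graded complex is thus a Koszul complex with cohomology $O$, which proves the claim.

It follows that $H^k(\mathfrak p,A\otimes W)=H^k(\mathfrak r,O\otimes W)$ for every finite-dimensional irreducible $\mathfrak r$-module $W$. The element $L_{(1)}$ acts on $O$ as $d/d\varphi$. By Lemma 3.2, this cohomology vanishes for $k>0$. It also vanishes for $k=0$ if $L_{(1)}$ acts on $W$ by a non-zero scalar. For $W=\mathbb C$ and $k=0$ it is $\mathbb C$.

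In a module $M$ of the form (1.1), $\mathfrak p$ preserves the filtration by degree in $\partial$, and $\mathfrak n$ lowers it. Hence $H^k(\mathfrak p,A\otimes M\otimes W)=0$ for $k>0$. This finishes the case $\operatorname{Cur}\mathfrak g$, where $\mathfrak p=\mathfrak L$.

In the other case $\mathfrak p$ has codimension one, and for every module $N$ there is an exact sequence
$$H^{k-1}(\mathfrak p,N\otimes(\mathfrak L/\mathfrak p)^*)\to H^k(\mathfrak L,N)\to H^k(\mathfrak p,N).$$
Taking $N=A\otimes M$ gives (3.1). Taking $N=A$ gives $H^k(\mathfrak L,A)=0$ for all $k>0$, because $L_{(1)}$ acts on $\mathfrak L/\mathfrak p$ by a non-zero scalar. ∎

**Lemma 3.4.** *Let $I$ be a saturated abelian ideal of an even $R$. If $\bar R=R/I$ has a good action on $\bar A$, then $R$ has a good action on $A=\bar A\otimes S(I^*)$.*

*Proof.* Choose a basis $e_j$ of $I$. For $a\in\bar R$ write $a_\lambda e_j=\sum_kP_{kj}(\lambda,\partial)e_k$. The dual module $I^*$ has a basis $y^k$ with
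$$a_\lambda y^k=-\sum_jP_{kj}(\lambda,-\lambda-\partial)\,y^j .$$
Let $\bar R$ act on both factors of $A$. Identify $e_j$ with the element of $T(A)$ that kills $\bar A$ and sends $y^k$ to $\delta_{jk}$. Evaluation on the $y^k$ shows that the bracket of $a$ and $e_j$ in $T(A)$ is again $\sum_kP_{kj}(\lambda,\partial)e_k$.

By the Leibniz rule in $\operatorname{gr}F$, the subspace $\bar A\cdot I\subset T(A)$ is an abelian subalgebra, isomorphic to $\bar A\otimes I$ as an $\bar R$-module. Thus $\bar R\ltimes(\bar A\otimes I)$ acts on $A$.

By (3.1) and (1.2), $H^2(\bar R,\bar A\otimes I)=0$. So the extension $R$ of $\bar R$ splits after push-out along $I\to\bar A\otimes I$. This gives a homomorphism
$$R\to\bar R\ltimes(\bar A\otimes I)$$
that induces the identity on $\bar R$ and sends $e\in I$ to $1\otimes e$. We obtain an action of $R$ on $A$. It is non-degenerate, because the variables of $\bar A$ detect $\bar R$ and the $y^k$ detect $I$.

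The ideal $\mathfrak J=\mathfrak L(I)$ acts on $A$ by the partial derivatives in the variables $\partial^ny^j$. The polynomial Poincaré lemma gives $H^\bullet(\mathfrak J,A)=\bar A$, in degree $0$. So if $\mathfrak JM=0$, then
$$H^\bullet(\mathfrak L,A\otimes M)=H^\bullet(\mathfrak L(\bar R),\bar A\otimes M).$$
This covers $M=\mathbb C$ and the irreducible modules killed by $I$.

For any other irreducible $M$, take $\chi$ from Lemma 1.2 and $z\in\mathfrak J$ with $\chi(z)=1$. The element $z$ is locally nilpotent on $\mathfrak L^*$ and on $A$, and $z-1$ is locally nilpotent on $M$. Hence $z$ acts invertibly on $\Lambda^\bullet\mathfrak L^*\otimes A\otimes M$. By Cartan's formula it is also homotopic to zero, so this complex is acyclic. ∎

**Lemma 3.5.** *If Lemma 3.1 holds for $R_{\bar0}$, with algebra $A_0$, then it holds for $R$, with an algebra isomorphic to $A_0\otimes S(R_{\bar1}^*)$ as an $R_{\bar0}$-module.*

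*Proof.* Fix a homogeneous basis $a^i$ of $R$, and let $d_0$ bound the total degree in $\lambda,\partial$ of its structure polynomials. Denote the vectors $a^i_{(n)}$ by $x_\alpha$, and give $a^i_{(n)}$ weight $n-d_0$. Then
$$[x_\alpha,x_\beta]\text{ is a combination of basis vectors of weight}\ \ge\operatorname{wt}x_\alpha+\operatorname{wt}x_\beta.\tag{3.2}$$

For each odd $x_\alpha$, let $\xi^\alpha$ be the dual odd coordinate, with the same weight. The weights are integers bounded below, each occurs finitely often, and no $\xi^\alpha$ can be repeated in a non-zero monomial. Therefore
$$\text{for each }w,\text{ only finitely many monomials in the }\xi^\alpha\text{ have weight}\ \le w.\tag{3.3}$$

*The action.* The coinduced module $\operatorname{Hom}_{U(\mathfrak L^e_{\bar0})}(U(\mathfrak L^e),A_0)$ is a supercommutative algebra on which $\mathfrak L^e$ acts by derivations, as in [4]. Put $X=\sum\xi^\alpha x_\alpha$ and $T=\operatorname{ad}X$. By the Poincaré–Birkhoff–Witt theorem, evaluation at $e^X$ identifies this module with the algebra of all formal series $f(X)$ in the $\xi^\alpha$ with coefficients in $A_0$.

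Let $D_Y$ be the derivative in the direction $Y$. To suppress signs, multiply an odd $x$ by an auxiliary odd parameter. The action is then given by Koszul's formulas
$$x\cdot f=\begin{cases}x\,f(X)+D_{Tx}f,&x\text{ even},\\[2pt] \bigl(\tanh(T/2)\,x\bigr)f(X)+D_{(T\coth T)x}f,&x\text{ odd},\end{cases}\tag{3.4}$$
where the first terms act on the coefficients in $A_0$. These formulas follow from $e^Xxe^{-X}=e^Tx$ and $(D_Ye^X)e^{-X}=\frac{e^T-1}{T}Y$, together with
$$e^T=1+\frac{e^T-1}{T}\,T=\tanh\frac T2+\frac{e^T-1}{T}\,T\coth T .$$

By (3.2), the coefficient in $T^kx_\alpha$ of a monomial of weight $w$ involves only basis vectors of weight at least $w+\operatorname{wt}x_\alpha$. A given element of $A_0$ is killed by the even basis vectors of large weight, and a given $\xi^\beta$ vanishes on the odd ones of large weight. By (3.3), applying $x_\alpha$ to an element of $A_0$ or to $\xi^\beta$ therefore gives a *finite* sum. This sum is zero when $\operatorname{wt}x_\alpha$ is large.

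So the polynomial subalgebra $A=A_0\otimes\Lambda[\xi^\alpha]$ is an $R$-module. If $\xi^i_n$ is dual to $a^i_{(n)}$, then $\partial\xi^i_n=(n+1)\xi^i_{n+1}$. Hence $A$ is a superalgebra of differential polynomials in $p$ even and $q$ odd variables. Setting $X=0$ in (3.4) shows that the variables of $A_0$ detect $R_{\bar0}$ and the $\xi^i_0$ detect $R_{\bar1}$. Thus the action is non-degenerate.

*The cohomology.* The cochain complex is freely generated over $A$ by cochains $\theta^\alpha$ dual to the $x_\alpha$. Give $\theta^\alpha$ the weight of $x_\alpha$. Restricting to $\mathfrak L_{\bar0}$ and setting $X=0$ is a surjection onto the complex of $\mathfrak L_{\bar0}$ with coefficients in $A_0$. Its kernel $\mathfrak m$ is the ideal generated by the $\xi^\alpha$ and $\theta^\alpha$ with $x_\alpha$ odd. We must show that $\mathfrak m$ is acyclic.

Let $\iota$ be contraction with $X$. Up to a sign convention, it is the $A$-linear odd derivation that sends $\theta^\alpha$ to $\xi^\alpha$ if $x_\alpha$ is odd, and to $0$ otherwise. It preserves $\mathfrak m$. Put $\mathcal E=d\iota+\iota d$.

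On $A$, the derivation $\mathcal E$ is given by the second line of (3.4) with $x=X$. Since $TX=0$, it kills $A_0$ and fixes each $\xi^\alpha$. By (3.2) and (3.4),
$$\mathcal E\theta^\alpha=\epsilon_\alpha\theta^\alpha+\bigl(\text{a }\mathbb C\text{-linear combination of monomials }\xi\cdots\xi\,\theta\bigr),$$
where each monomial contains at least one $\xi$ and has weight at most $\operatorname{wt}\theta^\alpha$. For even $x_\alpha$ we have $\epsilon_\alpha=0$. For odd $x_\alpha$ we have $\epsilon_\alpha=1$, because $\mathcal E$ fixes $d\xi^\alpha$, and $d\xi^\alpha\equiv\pm\theta^\alpha$ modulo the $\xi$'s.

By (3.3), the monomials in $\xi,\theta$ of a fixed cohomological degree and bounded weight span a finite-dimensional space. On this space $\mathcal E$ is triangular with respect to the degree in $\xi$. Its diagonal entries on monomials in $\mathfrak m$ are positive integers. So $\mathcal E$ is invertible on $\mathfrak m$ and homotopic to zero, and $\mathfrak m$ is acyclic. ∎

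Lemma 3.1 and Propositions 2.1 and 2.2 now give the first main result.

**Theorem 3.1.** *Let $R$ be a torsion-free Lie conformal superalgebra and let $c$ be any level. Then $V^c(R)$ has a free field realization if and only if $R$ is finite. If $R$ has rank $(p|q)$, there is an embedding $V^c(R)\hookrightarrow F^{p|q}$ under which the elements of $R$ become normally ordered differential polynomials of degree at most one in the $\beta_i$.*

By Proposition 2.2, the size $2p+q$ of this realization is at most twice the minimum, for every $R$ and $c$.

The proof of Proposition 2.1 also works with $\operatorname{gr}F$ in place of $F$. This gives polynomial Clebsch variables for all Hamiltonian operators with affine coefficients:

**Corollary 3.1.** *If $R$ has rank $(p|q)$, the Poisson vertex superalgebra $S(R)$ with $\{a_\lambda b\}=[a_\lambda b]+c_\lambda(a,b)$ embeds in $\operatorname{gr}F^{p|q}$.*

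## 4. The levels produced by conformal modules

Call a level *quadratic* if (2.1) has a solution in some $F^{p|q}$ in which every $\pi(a)$ has degree at most two in the free fields and their derivatives. Injectivity is not required here. The property depends only on the class in $H^2(R,\mathbb C)$. Taking tensor products shows that sums of quadratic levels are quadratic.

Let $E$ be a finite module that splits over $\mathbb C[\partial]$ as $\mathbb C1\oplus M$, with $\partial1=0$ and $M$ free. The module structure extends to an action on $A=S(M)\supset E$. Normal ordering lifts this action to a map $\sigma:R\to F_1$ of degree at most two.

By Wick's theorem, $\sigma$ solves (2.1) at a level $\operatorname{ch}M$, given by the double contractions. This level depends only on the quotient module $M=E/\mathbb C1$. Being a supertrace, it is additive on exact sequences of free modules, and it changes sign under parity reversal $M\mapsto\Pi M$.

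**Lemma 4.1.** *If $c$ becomes zero in $H^2(R,E)$ for such an $E$, then $c$ is quadratic.*

*Proof.* If $c=d\psi$ with $\psi:R\to E$, then $\sigma+\psi$ has level $c+\operatorname{ch}M$. Add the solution of level $\operatorname{ch}\Pi M$. ∎

Decompose the quotient of $R_{\bar0}$ by its solvable radical as in (B), and put $\mathfrak s=\bigoplus_j\mathfrak g_j$. The completion $\hat{\mathfrak L}$, in which infinite sums of the $a^i_{(n)}$ are allowed, acts on every module and has the same cochains as $\mathfrak L$. Let $\mathfrak P\subset\hat{\mathfrak L}_{\bar0}$ be the preimage of the completed sum of the subalgebras $\mathfrak p$ from Lemma 3.3.

**Lemma 4.2.** *Let $R$ be even.*

*(a) Every finite irreducible module has the form $\mathbb C[\partial]\otimes U$ with*
$$a_\lambda u\in f_a(\lambda)\,\partial u+U[\lambda]\qquad(u\in U),$$
*where $a\mapsto f_a(-\partial)L$ is zero or one of the $r$ projections $R\to\operatorname{Vir}$.*

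*(b) The algebra $\mathfrak P$ acts locally finitely on every finite module.*

*Proof.* (a) By (C) and induction on the rank, we may assume that a saturated abelian ideal acts non-trivially. Take $\chi$ and $U$ from Lemma 1.2. For $x\in\mathfrak L^e$, let $\chi_x$ be the function $y\mapsto\chi([y,x])$ on $\mathfrak J$. Then $\chi_\partial\ne0$, since $[\partial,\mathfrak J]=\mathfrak J$.

For $0\neq u\in U$, a product of $k$ operators $y-\chi(y)$ kills $\partial^mx^nu$ if $k>m+n$. If $k=m+n$, it gives $u$ multiplied by the polarization of $\chi_\partial^m\chi_x^n$. So if $\chi_x$ and $\chi_\partial$ were linearly independent, all vectors $\partial^mx^nu$ would be linearly independent. This contradicts finiteness.

Thus $\chi_x=t(x)\chi_\partial$ for a linear function $t$, and $x-t(x)\partial$ preserves $U$. Consequently $\mathbb C[\partial]\otimes U$ is the whole module, and the action has the stated form. Comparing coefficients of $\partial$ in the module axiom shows that $a\mapsto f_a(-\partial)L$ is a homomorphism to $\operatorname{Vir}$. Since $\operatorname{Vir}$ has no non-zero proper subalgebras and no non-trivial automorphisms, this homomorphism is zero or a projection.

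(b) On a module as in (a), $\mathfrak P$ preserves the filtration by degree in $\partial$. Local finiteness passes to extensions, because $\hat{\mathfrak L}v$ is finite-dimensional for every vector $v$. Now apply Lemma 1.1. ∎

The algebra $\mathfrak s$ lifts to a subalgebra of $\mathfrak P$. Indeed, lift it through one abelian ideal $I$ at a time. The kernel $\hat{\mathfrak L}(I)$ is the full dual of $I^*$. By Lemma 4.2(b) it is a product of finite-dimensional $\mathfrak s$-modules, so its second cohomology vanishes.

Fix such a lift. It acts semisimply on every finite module. Using (1.2) and restriction, define
$$\ell:H^2(R,\mathbb C)\to H^3(\mathfrak L,\mathbb C)\to H^3(\mathfrak s,\mathbb C).$$
For a current algebra, the cocycle $\lambda\,\kappa(a,b)$ goes to a fixed non-zero multiple of $\kappa([a,b],\cdot)$. We identify $H^3(\mathfrak s,\mathbb C)$ with the space of invariant symmetric forms so that this cocycle goes to $\kappa$.

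Call $R$ *pure* in either of two cases:

- $R_{\bar0}$ has no quotient isomorphic to $\operatorname{Vir}$.
- The semisimple quotient of $R_{\bar0}$ is $\operatorname{Vir}\ltimes\operatorname{Cur}\mathfrak s$, and $L$ has a preimage $a$ such that $D=\partial-a_{(0)}$ is algebraic over $\mathbb C$ as an operator on $R$.

In the first case put $D=0$.

**Lemma 4.3.** *A perfect $R$ is a direct sum of pure ideals.*

*Proof.* Let $L^j$ be the Virasoro generators in (B), and let $a\in R_{\bar0}$ lift $\sum_jjL^j$. By Lemmas 1.1 and 4.2(a), the eigenvalues of the $\mathbb C[\partial]$-linear operator $a_{(0)}$ on $R$ have the form $j\partial+\alpha$, with $0\le j\le r$ and $\alpha\in\mathbb C$.

Let $S^j$ consist of the elements killed by a non-zero complex polynomial in $a_{(0)}-j\partial$. The sum of the $S^j$ is direct and has finite codimension in $R$.

The operator $a_{(0)}$ is a derivation. The $\lambda$-bracket of generalized eigenvectors with eigenvalues $i\partial+\alpha$ and $j\partial+\alpha'$ therefore has generalized eigenvalue
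$$j\partial+(j-i)\lambda+\alpha+\alpha' .$$
So this bracket vanishes if $i\ne j$, and it lies in $S^j[\lambda]$ if $i=j$. By sesquilinearity, each $S^j$ is then an ideal of $R$.

The quotient $R/\bigoplus_jS^j$ is torsion, hence abelian, hence zero. The semisimple quotient of $S^j_{\bar0}$ is the $j$-th summand in (B). For $j\ge1$, the component of $a/j$ in $S^j$ shows that $S^j$ is pure. ∎

**Lemma 4.4.** *If $R$ is pure and $\ell(c)=0$, then $c$ is quadratic.*

*Proof.* Let $A$ be the algebra constructed in Section 3. It is obtained from the algebra of Lemma 3.3 by successively adjoining the modules $I^*$ and then $R_{\bar1}^*$. At each stage, filtering by degree in the new variables turns the action of $\hat{\mathfrak L}^e_{\bar0}$ into a tensor product action. Let $A^{\rm f}\subset A$ be the submodule of $\mathfrak s$-finite vectors.

*Step 1: $c$ becomes zero in $H^2(R,A^{\rm f})$.* In each degree, filter the algebra of Lemma 3.3 by the number of factors of positive degree. In the associated graded algebra, the $\mathbb C[\gamma]$-span of the $\partial^m\gamma^i$, for fixed $m>0$, transforms under $\mathfrak s$ like the module of 1-forms. By Lemma 3.2 this module is $\mathbb C[\gamma]\otimes\mathfrak s^*$.

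Thus the $\mathfrak s$-module $A$ is built, by extensions and increasing unions, from modules $\mathbb C[\gamma]\otimes U$ with $\dim U<\infty$. Lemma 3.2 gives
$$H^k(\mathfrak s,W\otimes A)=0\quad\text{for }k>0\text{ and }W\text{ locally finite}.$$
By the Hochschild–Serre spectral sequence of the subalgebra $\mathfrak s$,
$$H^k(\hat{\mathfrak L},\mathfrak s;A)=H^k(\mathfrak L,A)=0\qquad(k>0).$$

Since $\mathfrak L^*$ is locally $\mathfrak s$-finite, $A$ and $A^{\rm f}$ have the same relative cochains. In the spectral sequence for $A^{\rm f}$, row $0$ is therefore acyclic in positive degrees. Rows $1$ and $2$ vanish by Whitehead's lemmas. So $H^2(\mathfrak L,A^{\rm f})=0$, and $H^3(\mathfrak L,A^{\rm f})$ injects into $H^3(\mathfrak s,A^{\rm f})$. Step 1 now follows from (1.2) and $\ell(c)=0$.

*Step 2: every $f\in A^{\rm f}$ generates a finite module.* Let $\mathfrak P'\subset\mathfrak P$ be the preimage of the completion of $\mathfrak n\oplus\mathbb CL_{(1)}$, with $L_{(1)}$ omitted if there is no Virasoro quotient. Then
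$$\hat{\mathfrak L}^e_{\bar0}=\mathbb C\partial+\mathbb CD+\mathfrak P'+\mathfrak s .$$

On the algebra of Lemma 3.3, $D$ acts by zero and $\mathfrak P'$ acts locally finitely. Both act locally finitely on the adjoined modules, by purity and Lemma 4.2(b). Hence both act locally finitely on $A$. It follows that
$$U(\hat{\mathfrak L}^e_{\bar0})f=\mathbb C[\partial]\,\mathbb C[D]\,U(\mathfrak P')\,U(\mathfrak s)f$$
is finite over $\mathbb C[\partial]$.

Now apply to $f$ the ordered products of distinct odd $x_\alpha$, with the largest weight on the right. Almost all of them give zero. So they span a finite-dimensional space $W\subset A^{\rm f}$, and $U(\mathfrak L^e)f=U(\mathfrak L^e_{\bar0})W$ is finite.

By the two steps, $c$ becomes zero in a finite submodule $E\subset A$ containing $1$. This module splits over $\mathbb C[\partial]$ as $\mathbb C1\oplus(E\cap\ker\varepsilon)$, and the second summand is free. Lemma 4.1 applies. ∎

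Let $\Gamma$ be the group generated by the forms $\frac12\operatorname{tr}_U(ab)$, where $U$ runs over the self-dual finite-dimensional $\mathfrak s$-modules. It is a lattice whose rank is the number of simple factors of $\mathfrak s$.

**Theorem 4.1.** *Let $R$ be finite and torsion-free. Suppose that $R$ is perfect, or that $R_{\bar0}$ has no Virasoro quotient.*

*(a) If $\ell(c)=0$, then $c$ is quadratic. Hence whether $c$ is quadratic depends only on $\ell(c)$.*

*(b) The quadratic classes form a subgroup of $H^2(R,\mathbb C)$, and $\ell$ maps it into $\Gamma$.*

*(c) If $R$ is even, then $c$ is quadratic if and only if $\ell(c)\in\Gamma$.*

*Proof.* (a) A level on a direct sum of perfect ideals is the sum of its restrictions to them. So (a) follows from Lemmas 4.3 and 4.4.

(b) Let $\pi$ be a quadratic solution of (2.1). After changing $c$ by a coboundary, we may write $\pi=\pi_2+u$, where $\pi_2$ is homogeneous quadratic and $u$ is linear. Then $c=c_2+c_1$, where $c_2$ is the level of $\pi_2$ and $c_1(a,b)=[u(a)_\lambda u(b)]$.

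Let $M$ be the span of all $\partial^n\beta_i$ and $\partial^n\gamma^i$. Through $\pi$, the space $E=\mathbb C1\oplus M$ is an $R$-module, and in it $du=2c_1$. By Lemma 4.1 all multiples of $c_1$ are quadratic. Also $\ell(c_1)=0$, because $\mathbb C1$ is a direct summand of $E$ over $\mathfrak s$.

In $F\otimes F$, the fields $m\otimes1\pm\sqrt{-1}\,(1\otimes m)$ span two dually paired commutative copies of $M$. Both are stable under the diagonal action of $\pi_2$. Hence $2c_2=\operatorname{ch}M$. Therefore
$$-c=c+\operatorname{ch}\Pi M-2c_1$$
is quadratic, and $\ell(c)=\frac12\ell(\operatorname{ch}M)$.

To compute $\ell(\operatorname{ch}M)$, restrict to $R_{\bar0}$ and treat the even and odd parts of $M$ separately. Each is a self-dual module. Let $N$ be a non-trivial quotient in its free filtration from Lemma 1.1. Let $N'=\mathbb C[\partial]\otimes U$ be the irreducible submodule of $N$, written as in Lemma 4.2(a).

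Suppose $N\ne N'$. Then there is $v\notin N'$ with $(\partial-\alpha)v=u\in U$ for some $\alpha\in\mathbb C$. We have $a_\lambda v\in N'[\lambda]$ and $(\partial+\lambda-\alpha)a_\lambda v=a_\lambda u$, which forces $a_\lambda v=f_a(\lambda)u$. So $N$ has rank one and $R_{\bar0}$ acts through $\operatorname{Vir}$. Hence $\ell(\operatorname{ch}N)=0$.

Suppose $N=N'$. Then the action factors through $\operatorname{Vir}\ltimes\operatorname{Cur}\mathfrak{gl}(U)$, and $\mathfrak s$ maps into $\mathfrak{gl}(U)[[t]]$. On $\operatorname{Cur}\mathfrak{gl}(U)$ the double contraction is $\mp\lambda\operatorname{tr}_U(ab)$, according to parity. Thus $\ell(\operatorname{ch}N)=\mp\operatorname{tr}_U$.

Only factors of rank greater than one contribute. For these, the $\mathfrak s$-module $U$ is determined by $N$: it is the eigenspace of Lemma 1.2, or $N/\partial N$ in case (C). Passing to $N^*$ replaces $U$ by $U^*$. By the Jordan–Hölder theorem, the sum of these $U$ over the factors of a self-dual module is self-dual. Hence $\ell(c)\in\Gamma$.

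(c) The lattice $\Gamma$ is generated by the forms $\frac12\operatorname{tr}_U$ with $U$ an orthogonal or symplectic module over a single $\mathfrak g_j$. Adding a trivial summand if necessary, we may assume $\dim U$ is even. Take free fermions in the orthogonal case, or free bosons in the symplectic case, of conformal weight $1/2$ with values in $U$. Their usual quadratic currents and Virasoro field give a solution of (2.1) for the $j$-th summand in (B), and hence for $R$, with $\ell=\pm\frac12\operatorname{tr}_U$. Now apply (a) and (b). ∎

**Corollary 4.1.** *Let $R$ be as in Theorem 4.1. If $\mathfrak s=0$, every level is quadratic. If $R$ is even and $\mathfrak s$ has $m$ simple factors, the quotient of $H^2(R,\mathbb C)$ by the quadratic classes is isomorphic to $(\mathbb C^\times)^m$.*

*Proof.* The first statement is Theorem 4.1(a). For even $R$ the map $\ell$ is surjective, since the affine cocycles pull back from the semisimple quotient. The second statement then follows from Theorem 4.1(c). ∎
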